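\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\sJ}{\mathsf J}
\newcommand{\bq}{\mathbf q}
\newcommand{\bQ}{\mathbf Q}

\title{On the Completeness of the Bilinear Equations\\ for the Sine, Airy and Bessel Kernel Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
All bilinear differential equations in the endpoints, with rational coefficients, that hold for the sine, Airy and Bessel kernel determinants are found, for any number of intervals. They are generated by one explicit hierarchy, which states that a generating function for Hirota derivatives of order $2k$ vanishes at the zeros of $\Pf\,(1/(z_i-z_j))$. No auxiliary functions occur, even for the sine kernel. Modulo this hierarchy, the bilinear expressions form a free module of rank $2^g$ over the ring of differential operators, where $g$ is the number of independent endpoints. The main idea is to write Hirota derivatives of the isomonodromic $\tau$-function as correlation functions of four free fermions, one of which decouples.
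\end{abstract}

\section{Bilinear equations for the sine, Airy\\ and Bessel determinants}

After rescaling in the bulk, at a soft edge or at a hard edge, the eigenvalue counting statistics of the classical unitary ensembles are generated by the Fredholm determinants \cite{F,TW1,TW2,TW3}
\begin{equation}
\tau:=\det(1-\hat K\lambda),\qquad
K(x,y):=\frac{\phi(x)\psi(y)-\psi(x)\phi(y)}{x-y},\qquad \psi:=\sigma\phi'. \label{tau}
\end{equation}
Here $\phi$ solves $(\sigma\, d/dx)^2\phi=u\phi$, with the following data:
\[
\begin{array}{l|cccc}
 & \phi(x) & \sigma(x) & u(x) & g\\ \hline
\text{sine} & \sin(\pi x)/\pi & 1 & -\pi^2 & N-1\\
\text{Airy} & Ai(x) & 1 & x & N\\
\text{Bessel } (\alpha>-1) & J_\alpha(\sqrt x) & x & (\alpha^2-x)/4 & N
\end{array}
\]
The multiplier $\lambda$ is a step function with nonzero jumps $c_j:=\lambda(a_j+0)-\lambda(a_j-0)$ at $a_1<\dots<a_N$. Its support is bounded, except that it may extend to $+\infty$ in the Airy case. In the Bessel case the support lies in $[0,\infty)$ and may reach $0$, while $a_1>0$. The number $g\ge1$ counts the independent endpoints, the sine determinant being translation invariant. We write
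\[
F:=\ln\tau,\qquad \partial_j:=\frac{\partial}{\partial a_j},\qquad \cD_m:=\sum_{j=1}^N a_j^m\partial_j .
\]

The dependence of $\tau$ on the endpoints is governed by nonautonomous Hamiltonian systems \cite{JMMS,TW1,TW2,TW3}, for which $\tau$ is the isomonodromic $\tau$-function \cite{HTW,P}. Adler, Shiota and van Moerbeke \cite{ASV1,ASV2} used the KP hierarchy and Virasoro constraints to obtain bilinear equations for the Airy and Bessel determinants, beginning in the Airy case with
\begin{equation}
\cD_0^4F-4\cD_1\cD_0F+2\cD_0F+6(\cD_0^2F)^2=0. \label{ASV}
\end{equation}
Harnad \cite{H} gave a recursive procedure that produces such hierarchies from the Hamiltonian systems. For the sine kernel it led to a coupled system containing two further functions, which were not eliminated.

Equations of low order have since been found for finite matrix ensembles \cite{AvM,R1,R2} and for other kernels \cite{ACvM}. Korotkin and Samtleben \cite{KS} derived families of scalar equations of third and fourth order for $2\times2$ Schlesinger systems, and noted that these are not independent. For functions of one variable, Bershtein and Shchechkin \cite{BS} traced bilinear equations of Painlev\'e type to the embedding \cite{CSS} of two Virasoro algebras in the sum of a free fermion and the Neveu--Schwarz algebra; see \cite{Nag} for recent work on irregular cases. To our knowledge, it has not been determined which bilinear equations \eqref{tau} satisfies altogether. The aim here is to give a hierarchy for $\tau$ alone, in the same closed form for all three kernels and all orders, and to prove that it is exhaustive.

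Put
\[
V(z):=\frac{u(z)}{\sigma(z)^2},\qquad v_z(x):=\frac{\sigma(x)}{\sigma(z)(z-x)},
\]
and let $\cL_z$ act on functions of $a_1,\dots,a_N$ and $z_1,\dots,z_m$ by
\[
\cL_z:=\sum_{j=1}^N v_z(a_j)\partial_j+\sum_{i=1}^m\Bigl(v_z(z_i)\frac{\partial}{\partial z_i}+2v_z'(z_i)\Bigr).
\]
For any function $f(a)$, define linear differential expressions in $f$ by $W(\emptyset):=f$ and
\begin{equation}
W(z,z_1,\dots,z_m):=\bigl(V(z)+\cL_z\bigr)W(z_1,\dots,z_m)
+\sum_{i=1}^m\frac{W(z_1,\dots,\widehat{z_i},\dots,z_m)}{2(z-z_i)^4}. \label{W}
\end{equation}
From these, form the bilinear expressions
\begin{equation}
H[f](z_1,\dots,z_{2k}):=\sum_{I\subset\{1,\dots,2k\}}(-1)^{|I|}\,W(z_I)\,W(z_{I^c}), \label{Hdef}
\end{equation}
where $z_I$ is the sublist indexed by $I$. A point $z\in\mathbb C^{2k}$ will be called \emph{admissible} if the $z_i$ are distinct, $\sigma(z_i)\ne0$ for all $i$, and
\[
\Pf(z):=\Pf\Bigl(\frac1{z_i-z_j}\Bigr)_{1\le i,j\le 2k}=0 .
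\]

\begin{theorem}\label{T1}
For each of the three kernels, every $\lambda$ and every $k\ge2$,
\begin{equation}
H[\tau](z_1,\dots,z_{2k})=0\qquad\text{at all admissible points.} \label{hier}
\end{equation}
\end{theorem}

For $k=2$, the Pfaffian vanishes when the cross ratio of the four points is $e^{\pm i\pi/3}$. In terms of
\[
w(z):=V(z)+\cL_zF,\qquad w(z,z_1):=\cL_zw(z_1)+\frac1{2(z-z_1)^4},
\]
eq.~\eqref{hier} then reads
\begin{multline*}
\cL_{z_1}\cL_{z_2}w(z_3,z_4)+2w(z_1,z_2)w(z_3,z_4)\\
+2w(z_1,z_3)w(z_2,z_4)+2w(z_1,z_4)w(z_2,z_3)=0 .
\end{multline*}

To state the converse, let $\Bbbk:=\mathbb C(a_1,\dots,a_N)$, and let $\cR$ be the ring of differential operators in $\partial_1,\dots,\partial_g$ with coefficients in $\Bbbk$. A \emph{bilinear expression} is a $\Bbbk$-linear combination of products $\partial^\mu f\,\partial^\nu f$, where $\mu,\nu\in\mathbb N^g$ and $f$ is an indeterminate function. In the sine case, the linear equation $\cD_0\tau=0$ is built in by setting $\partial_Nf:=-\sum_{j<N}\partial_jf$. The bilinear expressions form a left $\cR$-module $\cB$. Hirota derivatives are defined as usual by
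\[
P(D)f\cdot f:=P(\partial_y)f(a+y)f(a-y)\big|_{y=0}.
\]
Let $\Lambda:=\{1,\dots,N\}$ for the sine kernel and $\Lambda:=\{1,\dots,N,\infty\}$ for the other two, so that $|\Lambda|=g+1$. Put $D_\infty:=\sum_j\sigma(a_j)D_j$, and $D_I:=\prod_{j\in I}D_j$ for $I\subset\Lambda$.

\begin{theorem}\label{T2}
Fix the jumps $c_j$ and let $\tau=\det(1-\epsilon\hat K\lambda)$. For the Airy kernel, let $\epsilon$ be any nonzero number. For the sine kernel, and for the Bessel kernel with $\alpha\notin\mathbb Z+\frac12$, let $\epsilon$ lie outside a certain countable set. Then:
\begin{enumerate}
\item[\rm(a)] A bilinear expression vanishes on $\tau$ if and only if it is an $\cR$-linear combination of the expressions \eqref{Hdef} at admissible points.
\item[\rm(b)] Every bilinear expression in $\tau$ can be written in exactly one way as $\sum_I L_I(D_I\tau\cdot\tau)$, with $L_I\in\cR$ and $I$ running over the $2^g$ subsets of $\Lambda$ of even size.
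\item[\rm(c)] The module of bilinear equations for $\tau$ is free. It has a basis consisting, for each $k\ge2$, of
\begin{equation}
n_k:=\binom{g+2k-1}{2k}-\binom{g+1}{2k} \label{nk}
\end{equation}
equations \eqref{hier} of order $2k$.
\end{enumerate}
For the Bessel kernel with arbitrary $\alpha>-1$, the same holds for identities that are required to be valid for all values of the jumps.
\end{theorem}

Thus there is no bilinear equation of order less than four, and there are $1,5,14,30,\dots$ independent ones of order four for $g=1,2,3,4,\dots$. At each higher even order, equations appear that are not linear differential consequences of the preceding ones. In particular, (a) describes all equations that hold identically in $\epsilon$, which are the ones relevant to the generating function. For individual values of $\epsilon$ some exceptions must be allowed. The Bessel determinant with $\alpha=0$ on $[0,a]$ equals $e^{-a/4}$ at $\epsilon\lambda=1$ \cite{F}, and so satisfies $D^2\tau\cdot\tau=0$.

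Theorem~\ref{T1} is derived from the isomonodromic deformation equations in Section~2. In Section~3, the hierarchy is used to reduce every bilinear expression to the $2^g$ listed in (b). In Section~4, the Hamiltonian systems are used to show that no further reduction is possible, which proves Theorem~\ref{T2}. Section~5 relates the results to superconformal symmetry and to theta functions.

\section{Deduction of the Pfaffian hierarchy\\ from isomonodromic deformations}

\subsection{The isomonodromic systems}

The material of this subsection is known \cite{JMMS,IIKS,HTW,P,H}, and is recalled to fix normalizations. Let
\[
\Phi:=\begin{pmatrix}\phi\\ \psi\end{pmatrix},\qquad
X_0:=\frac1\sigma\begin{pmatrix}0&1\\ u&0\end{pmatrix},\qquad
E:=\begin{pmatrix}0&0\\1&0\end{pmatrix},
\]
so that $\Phi'=X_0\Phi$ and $\frac12\tr X_0^2=V$. Denote the constant $du/dx$ by $u_1$. To a column $\mathbf x=(x_1,x_2)^T$ associate the row $\mathbf x^\vee:=(x_2,-x_1)$. We work where $\tau\ne0$; eq.~\eqref{hier} extends to the zeros by continuity. With $\bQ:=(1-\hat K\lambda)^{-1}\Phi$, the kernel of $(1-\hat K\lambda)^{-1}\hat K$ is $\bQ(y)^\vee\bQ(x)/(x-y)$ \cite{IIKS,TW1}, and hence
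\begin{equation}
G_j:=\partial_jF=c_j\,\bQ(a_j)^\vee\bQ'(a_j). \label{Gj}
\end{equation}

Suppose first that the support of $\lambda$ is compact and contains no zero of $\sigma$, and define
\[
Y(z):=1+\int\frac{\bQ(y)\Phi(y)^\vee}{z-y}\lambda(y)\,dy=1+\frac{Y_1}z+\cdots .
\]
Then $\bQ=Y\Phi$. Since $\Phi^\vee\Phi=0$, near the support we have $Y=\hat Y(1+\ell\,\Phi\Phi^\vee)$, where $\hat Y$ is holomorphic and $\ell:=\sum_jc_j\ln(z-a_j)$. Liouville's theorem gives $\det Y=1$. Using $(\Phi\Phi^\vee)'=[X_0,\Phi\Phi^\vee]$, it also shows that
\[
X:=Y'Y^{-1}+YX_0Y^{-1},\qquad U_j:=(\partial_jY)Y^{-1}
\]
are the rational matrices
\begin{equation}
\sigma X=\sigma X_0+u_1[Y_1,E]+\sum_j\frac{\sigma(a_j)A_j}{z-a_j},\qquad
U_j=-\frac{A_j}{z-a_j}, \label{XU}
\end{equation}
with nilpotent residues $A_j:=c_j\bQ(a_j)\bQ(a_j)^\vee$. They satisfy $\bQ'=X\bQ$, $\partial_j\bQ=U_j\bQ$ and
\begin{equation}
\partial_jX=U_j'+[U_j,X]. \label{iso}
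\end{equation}
By \eqref{Gj}, $\frac12\tr X^2$ has a simple pole at $a_j$ with residue $G_j$. Moreover,
\[
\sigma\bigl(\tfrac12\tr X^2-V\bigr)=\tr(\sigma X_0Y^{-1}Y')+\tfrac12\sigma\tr(Y^{-1}Y')^2
\]
is regular where $\sigma=0$ and vanishes at $\infty$. Therefore
\begin{equation}
\tfrac12\tr X^2=V(z)+\sum_jv_z(a_j)G_j. \label{trX}
\end{equation}

The remaining cases are obtained by sending an additional endpoint $a$ to $+\infty$ (Airy) or to $0$ (Bessel). Its contributions $\sigma(a)A$ and $\sigma(a)G$ tend to zero, superexponentially in the first case and like $a^{\alpha+1}$ in the second, while $\bQ$ and $Y_1$ converge. So \eqref{XU}--\eqref{trX} remain valid.

\subsection{Ward identities}

We use the vacuum representation of the level one current algebra of $\mathfrak{sl}(2)$, with currents $\sJ_x$, $x\in\mathfrak{sl}(2)$, and Sugawara field $T$. The following facts are standard \cite{FBZ}. The operator products are
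\begin{gather*}
\sJ_x(z)\sJ_y(w)\sim\frac{\tr(xy)}{(z-w)^2}+\frac{\sJ_{[x,y]}(w)}{z-w},\qquad
\sJ_x(z)T(w)\sim\frac{\sJ_x(w)}{(z-w)^2},\\
T(z)T(w)\sim\frac1{2(z-w)^4}+\frac{2T(w)}{(z-w)^2}+\frac{T'(w)}{z-w}.
\end{gather*}
Vacuum expectation values $\langle\cdots\rangle$ of products of these fields are rational and independent of the order of the factors. Their only poles are those prescribed by the operator products, and in them $\sJ_x(z)=O(z^{-2})$ and $T(z)=O(z^{-4})$ as $z\to\infty$.

Twist $T$ by the connection $\partial_z-X$, setting
\[
T_X(z):=T(z)+\sJ_{X(z)}(z)+\tfrac12\tr X(z)^2 .
\]
Expanding $X(z)$ about $w$ shows that $T_X(z)T_X(w)$ has the same form as $T(z)T(w)$, with $T$ replaced by $T_X$. We claim that, for $f=\tau$,
\begin{equation}
W(z_1,\dots,z_m)=\tau\,\langle T_X(z_1)\cdots T_X(z_m)\rangle. \label{WT}
\end{equation}
Correlation functions of a Lax matrix obeying Ward identities with central charge one were constructed in \cite{BE,ER}; \eqref{WT} is a version suited to the present purpose.

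To prove it, let $\mathcal O:=T_X(z_1)\cdots T_X(z_m)$. The function $\langle\sJ_x(z)\mathcal O\rangle$ vanishes at $z=\infty$, so it is the sum of its principal parts. These are given by
\[
\sJ_x(z)T_X(w)\sim\frac{\sJ_x(w)+\tr(xX(w))}{(z-w)^2}+\frac{\sJ_{[x,X(w)]}(w)}{z-w}.
\]
For $z=a_j$ and $x=A_j$, the right side is $\sJ_{U_j'+[U_j,X]}(w)+\tr(U_j'X)(w)$, which equals $\partial_jT_X(w)$ by \eqref{iso}. Hence $\langle\sJ_{A_j}(a_j)\mathcal O\rangle=\partial_j\langle\mathcal O\rangle$. The pole of $T_X$ at $a_j$ is simple, with residue $\sJ_{A_j}(a_j)+G_j$, and so
\begin{equation}
\operatorname{res}_{z=a_j}\tau\langle T_X(z)\mathcal O\rangle=\partial_j\bigl(\tau\langle\mathcal O\rangle\bigr). \label{res}
\end{equation}

Now consider the rational function
\[
\sigma(z)\,\tau\,\bigl\langle(T_X(z)-V(z))\,\mathcal O\bigr\rangle
\]
of $z$. By \eqref{XU} and \eqref{trX}, it vanishes at $\infty$ and has poles only at the $a_j$ and the $z_i$. Its principal part at $a_j$ is $\sigma(z)v_z(a_j)\partial_j(\tau\langle\mathcal O\rangle)$, by \eqref{res}. Its principal part at $z_i$ is
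\[
\sigma(z)\Bigl[\Bigl(v_z(z_i)\frac\partial{\partial z_i}+2v_z'(z_i)\Bigr)\tau\langle\mathcal O\rangle+\frac{\tau\langle\mathcal O_i\rangle}{2(z-z_i)^4}\Bigr],
\]
where $\mathcal O_i$ is $\mathcal O$ with the $i$th factor omitted. Adding these parts shows that the right side of \eqref{WT} obeys the recursion \eqref{W}, which proves the claim.

\subsection{Factorization of the Hirota derivatives}

Take four free fermions, $\theta$ and $\chi_x$ with $x\in\mathfrak{sl}(2)$, whose nonzero contractions are
\[
\theta(z)\theta(w)\sim\frac1{z-w},\qquad \chi_x(z)\chi_y(w)\sim\frac{\tr(xy)}{z-w}.
\]
Define currents $\mathsf j_x$ by $\mathsf j_{[x,y]}:=2\,{:}\chi_x\chi_y{:}$, and put $\mathsf k_x:=i\sqrt2\,\theta\chi_x$. Wick's theorem and the identity $[[x,y],y']=2\tr(yy')x-2\tr(xy')y$ give
\[
\mathsf j_x(z)\mathsf j_y(w)\sim\mathsf k_x(z)\mathsf k_y(w)\sim\frac{2\tr(xy)}{(z-w)^2}+\frac{\mathsf j_{[x,y]}(w)}{z-w},\qquad
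\mathsf j_x(z)\mathsf k_y(w)\sim\frac{\mathsf k_{[x,y]}(w)}{z-w}.
\]
Thus $\sJ^\pm_x:=\frac12(\mathsf j_x\pm\mathsf k_x)$ are two commuting current algebras of level one. Expectation values of products of their fields factorize. With $T^\pm$ the two Sugawara fields, \eqref{Hdef} and \eqref{WT} therefore give
\[
H[\tau](z_1,\dots,z_{2k})=\tau^2\Bigl\langle\prod_{i=1}^{2k}\bigl(T^+_X(z_i)-T^-_X(z_i)\bigr)\Bigr\rangle .
\]

The automorphism $\theta\to-\theta$ interchanges the two algebras, so $T^+-T^-$ is odd in $\theta$. The even fields of weight two with this property are spanned by $\theta'\chi_x$, $\theta\chi_x'$ and $\theta\chi^1\chi^2\chi^3$, where the $\chi^a$ correspond to an orthonormal basis of $\mathfrak{sl}(2)$. Only the last is invariant under conjugation by $SL(2)$. Hence, for some constant $C$,
\[
T^+_X-T^-_X=\theta S,\qquad S(z):=C\,\chi^1\chi^2\chi^3(z)+i\sqrt2\,\chi_{X(z)}(z).
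\]
The field $S$ does not contain $\theta$, and $\langle\theta(z_1)\cdots\theta(z_{2k})\rangle=\Pf(z)$. We conclude that
\begin{equation}
H[\tau](z_1,\dots,z_{2k})=(-1)^k\,\Pf(z)\;\tau^2\langle S(z_1)\cdots S(z_{2k})\rangle. \label{fact}
\end{equation}
The last factor is regular when the $z_i$ are distinct and avoid the poles of $X$. This proves Theorem~\ref{T1}.

\subsection{Equations in the operators $\cD_m$, and the sine kernel}

For large $z$ we have $\sum_jv_z(a_j)\partial_j=\sum_mz^{-m-1}\cD_m$, where $m\ge0$ if $\sigma=1$ and $m\ge1$ if $\sigma=z$. The admissible points form a cone, so we may replace $z_i$ by $tz_i$ in \eqref{hier} and expand in $1/t$. The coefficients span the same $\Bbbk$-space as the original equations. Like \eqref{ASV}, they are bilinear equations in the $\cD_m$ whose coefficients are constants independent of $N$.

As an example, the sine determinant satisfies the scalar equation
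\begin{equation}
\cD_1^2(\cD_1-1)^2F+6(\cD_1^2F)^2-4(\cD_1F)(\cD_1^2F)
=4\pi^2\bigl(3\cD_2^2-4\cD_3\cD_1-2\cD_3\bigr)F, \label{sine}
\end{equation}
which is bilinear after multiplication by $\tau^2$. It resembles the Laguerre equation of \cite{AvM}. By Theorem~\ref{T2} it is a consequence of \eqref{hier}, but it is quickest to check it directly, by the method of \cite{H}.

Conjugate $X_0$ to $\operatorname{diag}(\nu,-\nu)$, with $\nu=i\pi$, and write
\[
\sum_ja_j^mA_j=\begin{pmatrix}h_m&b^+_m\\ b^-_m&-h_m\end{pmatrix},\qquad
r:=b_0^+b_0^-,\qquad s:=b_0^+b_2^-+b_2^+b_0^- .
\]
Expanding \eqref{trX} at $\infty$ gives $2\nu h_0=\cD_0F=0$ and
\[
\cD_1F=2\nu h_1+r,\qquad \cD_3F=2\nu h_3+h_1^2+b_1^+b_1^-+s .
\]
By \eqref{iso}, $\partial_j\frac12\tr X^2=\tr(XU_j')$. This gives
\[
\cD_m\cD_1F=2\nu h_m,\qquad \cD_2^2F=4\nu h_3+s .
\]
These relations express $h_1$, $r$, $s$ and $b_1^+b_1^-$ in terms of $F$. Eq.~\eqref{iso} also gives
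\[
\cD_1b_0^\pm=\pm2\nu b_1^\pm,\qquad \cD_1b_1^\pm=b_1^\pm\pm2\nu b_2^\pm\mp2h_1b_0^\pm,
\]
whence
\[
(\cD_1^2-\cD_1)r=4\nu^2s-8\nu h_1r-8\nu^2b_1^+b_1^- .
\]
Substituting the expressions in terms of $F$ yields \eqref{sine}.

\section{Reduction of bilinear expressions\\ by means of the hierarchy}

\subsection{The Pfaffian polynomial}

The function
\[
\Pi_k(z_1,\dots,z_{2k}):=\Pf(z)\prod_{i<j}(z_i-z_j)
\]
is a symmetric, translation invariant polynomial of degree at most $2k-2$ in each variable, with $\Pi_1=1$. (It is the polynomial part of the Moore--Read wave function \cite{MR}.) We need to know that it has no repeated factor.

Fix distinct numbers $z_2,w_2,\dots,w_k$, and let $z_{2l-1}=w_l$ and $z_{2l}=w_l+\delta$ for $l=2,\dots,k$. Set $z_1=w_l+\delta\zeta$ for one value of $l$. As $\delta\to0$, the dominant terms of the Pfaffian are the pairings that contain one pair from each of the $k-1$ clusters. There are three of these, and they give
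\[
\delta^{k-1}\Pf(z)\longrightarrow\pm\frac1{w_l-z_2}\Bigl(1-\frac1\zeta+\frac1{\zeta-1}\Bigr)
=\pm\frac{\zeta^2-\zeta+1}{(w_l-z_2)\,\zeta(\zeta-1)} .
\]
By Hurwitz's theorem, for small $\delta$ the polynomial $z_1\mapsto\Pi_k$ has two distinct zeros near each $w_l$, different from $z_2,\dots,z_{2k}$. This accounts for $2k-2$ distinct zeros.

It follows that $\Pi_k$ has degree exactly $2k-2$ in each variable, has no repeated factor, and is not divisible by any $z_i-z_j$. By translation invariance, it is not divisible by any $z_i$ either. The Nullstellensatz now shows that a polynomial vanishes at all admissible points if and only if it is divisible by $\Pi_k$. The same holds for polynomials with coefficients in $\Bbbk$, as is seen by expanding in a $\mathbb C$-basis of $\Bbbk$.

\subsection{The symbols of the equations}

Identify $\partial^\mu f\,\partial^\nu f$ with the symmetrization of the monomial $x^\mu y^\nu$. Total derivatives then correspond to $x+y$, and Hirota derivatives to $x-y$. Hence $\cB$ is a free $\cR$-module on the monomials $D^\mu f\cdot f$ with $\mu\in\mathbb N^g$ and $|\mu|$ even.

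Let $\cB_{2k}$ be the submodule generated by the monomials with $|\mu|\le2k$. It contains all bilinear expressions of total order at most $2k+1$. From \eqref{W} and \eqref{Hdef},
\begin{equation}
H[f](z_1,\dots,z_{2k})\equiv D(z_1)\cdots D(z_{2k})f\cdot f\pmod{\cB_{2k-2}}, \label{symb}
\end{equation}
where $D(z):=\sum_jv_z(a_j)D_j$.

The expression $\tilde D(z):=\sigma(z)\prod_j(z-a_j)\,D(z)$ is a polynomial in $z$ of degree $g-1$; in the sine case this uses $\sum_jD_j=0$. Its value at $a_j$ is a nonzero multiple of $D_j$. In the Airy and Bessel cases its leading coefficient is $D_\infty$. Its $g$ coefficients therefore form a basis of the linear forms in $D_1,\dots,D_g$.

Let $\mathcal S_{2k}$ be the $\Bbbk$-space of forms of degree $2k$ in $D_1,\dots,D_g$. The map
\[
\varphi\longmapsto\varphi\bigl(\tilde D(z_1)\cdots\tilde D(z_{2k})\bigr)
\]
identifies the dual of $\mathcal S_{2k}$ with the symmetric polynomials of degree at most $g-1$ in each variable. By Section~3.1, $\varphi$ annihilates the symbols \eqref{symb} at all admissible points exactly when its image is $\Pi_kP$, with $P$ symmetric and of degree at most $g+1-2k$ in each variable. Such $P$ form a space of dimension $\binom{g+1}{2k}$. So these symbols span a subspace of $\mathcal S_{2k}$ whose dimension is the number $n_k$ in \eqref{nk}.

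Suppose that $\varphi$ also annihilates every $D_I$ with $|I|=2k$. Consider the $g+1$ nodes $a_j$, $j\in\Lambda$, where evaluation at $a_\infty:=\infty$ means taking the coefficient of the highest allowed power. The polynomial $\Pi_k$ is nonzero at distinct nodes, since the finite ones are indeterminates and its degree in each variable is exactly $2k-2$. Hence $P$ vanishes at all tuples of distinct nodes. Then $P\prod_{i<j}(z_i-z_j)$, which has degree at most $g$ in each variable, vanishes at all tuples of nodes, and so $P=0$. The $\binom{g+1}{2k}$ forms $D_I$ thus span a complement to the symbols.

For each $k\ge2$, choose $n_k$ admissible points with independent symbols. By induction on the filtration $\cB_{2k}$, the corresponding expressions $H[f](z)$ and the $D_If\cdot f$ together form an $\cR$-basis of $\cB$. We obtain
\begin{equation}
\cB=\mathcal N\oplus\cB',\qquad \cB':=\bigoplus_{I\subset\Lambda,\ |I|\text{ even}}\cR\,(D_If\cdot f), \label{split}
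\end{equation}
where $\mathcal N$ is freely generated by the chosen equations and $\cB'$ has rank $2^g$.

By Theorem~\ref{T1}, $\mathcal N$ vanishes on $\tau$. All three parts of Theorem~\ref{T2} will therefore follow once we know that evaluation at $f=\tau$ is injective on $\cB'$.

\section{Deduction of completeness\\ from the Hamiltonian systems}

From now on $\lambda$ is replaced by $\epsilon\lambda$. Conjugate $X$ by $\Gamma:=1+u_1(Y_1)_{12}E$, and put
\[
\bq_j=\begin{pmatrix}q_j\\ p_j\end{pmatrix}:=\sqrt{\epsilon c_j}\;\Gamma\bQ(a_j),\qquad
\omega_{jl}:=q_jp_l-p_jq_l .
\]
Then $A_j=\bq_j\bq_j^\vee$ and $\tr(A_jA_l)=-\omega_{jl}^2$. Since $\partial_jY_1=-A_j$ before conjugation, \eqref{XU} becomes
\begin{equation}
\sigma X=\begin{pmatrix}0&1\\ u+\gamma&0\end{pmatrix}+\sum_j\frac{\sigma(a_j)A_j}{z-a_j},\qquad
U_j=u_1q_j^2E-\frac{A_j}{z-a_j}. \label{normal}
\end{equation}
Here $\gamma=0$ for the sine kernel. Evaluating \eqref{trX} at $z=\infty$ for the Airy kernel, and at $z=0$ for the Bessel kernel, gives respectively
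\[
\gamma=\sum_jq_j^2,\qquad
\gamma=\sum_jp_j^2-\frac{\bigl(\sum_jq_jp_j\bigr)^2+\frac{\alpha^2}4\sum_jq_j^2}{1+\sum_jq_j^2}.
\]
(The denominator is not identically zero, by Section~4.1.) The equations of motion are
\begin{equation}
\partial_j\bq_l=U_j(a_l)\bq_l\quad(l\ne j),\qquad \partial_j\bq_j=(X+U_j)(a_j)\,\bq_j, \label{flow}
\end{equation}
and the Hamiltonians are given by
\begin{equation}
\sigma(a_j)G_j=p_j^2-\bigl(u(a_j)+\gamma\bigr)q_j^2-\sum_{l\ne j}\frac{\sigma(a_l)\,\omega_{jl}^2}{a_j-a_l}. \label{Ham}
\end{equation}

Let $Z$ be the affine space with coordinates $(q_j,p_j)$ in the Airy and Bessel cases. In the sine case $\sum_jG_j=0$, and we let $Z$ be the irreducible quadric $\sum_j(p_j^2+\pi^2q_j^2)=0$. We first show that, under the hypotheses of Theorem~\ref{T2}, the solution is \emph{generic}. This means that any polynomial in $(q,p)$ over $\Bbbk$ that vanishes on the solution vanishes on all of $Z$.

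The following remark will be used twice. Suppose that certain functions of $(a,\epsilon)$ are meromorphic in $\epsilon\in\mathbb C$, regular at $\epsilon=0$, and algebraically independent over $\Bbbk$ at $\epsilon=0$. Then they remain independent for all but countably many $\epsilon$. Indeed, any finite set of monomials in these functions and the $a_j$ is linearly independent at $\epsilon=0$, so its determinant of values at suitable points $a$ is nonzero there. This determinant has only countably many zeros and poles in $\epsilon$, and there are countably many such sets of monomials.

\subsection{The Airy and Bessel kernel systems}

The Airy equation, and the Bessel equation with $\alpha\notin\mathbb Z+\frac12$, have differential Galois group $SL(2,\mathbb C)$ \cite{Kap,Kol}. Hence $\phi$ and $\psi$ are algebraically independent over $\mathbb C(x)$, and the associated Riccati equation has no algebraic solution. The $2N$ functions $\phi(a_j),\psi(a_j)$ are then independent over $\Bbbk$, since different values of $j$ involve different variables. They are the values of the components of $\Gamma\bQ(a_j)$ at $\epsilon=0$. By the remark above, the solution is generic for all but countably many $\epsilon$.

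For arbitrary $\alpha$, regard the jumps as variables and take $\epsilon=1$, so that $\bq_j=\sqrt{c_j}\,(\Phi(a_j)+O(c))$. If a polynomial vanishes on this family, its lowest homogeneous part in $(q,p)$ vanishes at $\bq_j=\sqrt{c_j}\,\Phi(a_j)$. Separating powers of the $c_j$ gives a relation over $\Bbbk$ among the ratios $\psi(a_j)/\phi(a_j)$. This is impossible, because $\psi/\phi$ has infinitely many poles and is therefore transcendental. So the family is generic.

For the Airy kernel, we now show that every $\epsilon\ne0$ is allowed. Suppose that a nonzero polynomial in $(a,q,p)$ vanishes on the solution. Let $P_d$ be its lowest homogeneous part in $(q,p)$, of degree $d$. Put $a_j=tb_j$, with generic $1<b_1<\dots<b_N$ satisfying $d\,b_N^{3/2}<d+1$, and let $\varkappa:=\exp(-\frac23t^{3/2})$.

As $t\to\infty$, the Neumann series gives $\bq_j=\sqrt{\epsilon c_j}\,\Phi(a_j)+O(t^M\varkappa^3)$, where $M$ denotes unspecified constants. Hence $P_d$, evaluated at $\sqrt{\epsilon c_j}\,\Phi(a_j)$, is $O(t^M\varkappa^{d+1})$. This value has the form
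\begin{equation}
\sum_{|m|=d}P_m\bigl(a,\varrho(a_1),\dots,\varrho(a_N)\bigr)\prod_jAi(a_j)^{m_j},\qquad \varrho:=Ai'/Ai, \label{Pd}
\end{equation}
with polynomials $P_m$ that are not all zero.

The asymptotic series of $\varrho$ in powers of $x^{-1/2}$ solves $\varrho'+\varrho^2=x$, so it is transcendental over $\mathbb C(x)$. Each nonzero $P_m$ thus has a nonzero asymptotic series, whose top homogeneous component does not vanish at generic $b$. The corresponding term of \eqref{Pd} is asymptotic to a nonzero constant times a power of $t$ times $\varkappa^{\sum_jm_jb_j^{3/2}}$. These exponents are distinct and less than $d+1$, which contradicts the estimate.

\subsection{The sine kernel system}

Put $\xi_j:=p_j+i\pi q_j$ and $\rho_j:=p_j^2+\pi^2q_j^2$. The Neumann series gives
\[
\frac{\xi_j}{\sqrt{\epsilon c_j}}=e^{i\pi a_j}+O(\epsilon),\qquad
\frac{\rho_j-\epsilon c_j}{\epsilon^2c_j}=t_j+O(\epsilon),
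\]
where
\[
t_j:=\int\frac{\sin2\pi(a_j-y)}{\pi(a_j-y)}\,\lambda(y)\,dy .
\]
Since $\dim Z=2N-1$, it suffices to show that $e^{i\pi a_1},\dots,e^{i\pi a_N}$ and $t_1,\dots,t_{N-1}$ are algebraically independent over $\Bbbk$.

Fix $a_1,\dots,a_{N-1}$ and write $x:=a_N$. For $j<N$,
\[
\frac{dt_j}{dx}=-c_N\frac{\sin2\pi(x-a_j)}{\pi(x-a_j)}\in\mathbb F:=\mathbb C(x,e^{i\pi x}).
\]
By Ostrowski's theorem \cite{Kol}, if primitives of elements of $\mathbb F$ are algebraically dependent over $\mathbb F$, then some nontrivial linear combination of them with constant coefficients lies in $\mathbb F$.

Suppose that $\sum_{j<N}m_jt_j\in\mathbb F$, and expand it as a formal Laurent series in $e^{i\pi x}$ over $\mathbb C(x)$. If $y(x)$ is the coefficient of $e^{2\pi ix}$, then $y'+2\pi iy$ is a nonzero multiple of $\sum_jm_je^{-2\pi ia_j}/(x-a_j)$. For rational $y$, the function $y'+2\pi iy$ has no simple poles, so all $m_j$ vanish. Thus $t_1,\dots,t_{N-1}$ are independent over $\mathbb F$. The exponentials being independent over $\Bbbk$, the solution is generic for all but countably many $\epsilon$.

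\subsection{Independent bilinear expressions}

For $I\subset\{1,\dots,N\}$ of even size, define
\[
e_I:=\Pf\Bigl(\frac{\omega_{jl}^2}{a_j-a_l}\Bigr)_{j,l\in I},\qquad e_\emptyset:=1 .
\]
In the Airy and Bessel cases, also define $e_I$ for $|I|$ odd, as the Pfaffian of the same matrix bordered by the row $(q_j^2)_{j\in I}$. This gives $2^g$ functions in each case.

Each $\tau^2e_I$ is a bilinear expression in $\tau$. To see this, note that by \eqref{fact} all iterated Laurent coefficients of $\tau^2\langle S(z_1)\cdots S(z_{2k})\rangle$ in the $z_i$ are such expressions. The residue of $S$ at $a_j$ is $i\sqrt2\,\chi_{A_j}(a_j)$. For $|I|=2k$, taking residues at the points $a_j$, $j\in I$, and applying Wick's theorem therefore gives a nonzero multiple of $\tau^2e_I$. For $|I|=2k-1$, take these residues in $z_2,\dots,z_{2k}$, multiply by $\sigma(z_1)$, and let $z_1\to\infty$. The cubic term of $S$ contributes $O(z_1^{-3})$ to the expectation value and drops out. Since $\sigma X\sim u_1zE$ with $u_1\ne0$, and $\tr(EA_j)=-q_j^2$, the limit is again a nonzero multiple of $\tau^2e_I$.

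We claim that the $\tau^2e_I$ are linearly independent over $\cR$. Suppose that
\begin{equation}
\tau^{-2}\sum_{I,\mu}b_{I\mu}(a)\,\partial^\mu(\tau^2e_I)=0, \label{rel}
\end{equation}
with $b_{I\mu}\in\Bbbk$ not all zero. By \eqref{normal}--\eqref{Ham}, the left side is a rational function of $(a,q,p)$. By genericity, it vanishes identically on $Z$. We simplify this identity in two stages.

First assign weights to the variables as follows, and measure the weight of a rational function by its growth under the corresponding rescaling.
\[
\begin{array}{l|ccc|cc}
 & a & q & p & G_j & \partial_j\\ \hline
\text{sine} & 2&1&1&2&0\\
\text{Airy} & 2&1&2&4&1\\
\text{Bessel} & 2&0&1&0&-1
\end{array}
\]
The fourth column is the weight of \eqref{Ham}. The last is the largest amount by which $\partial_j$ can raise the weight, as read off from \eqref{normal} and \eqref{flow}. In every case it is smaller than the fourth. The $e_I$ and the equation of $Z$ are homogeneous. The part $\bar G_j$ of $G_j$ of top weight is $G_j$ itself, with $\alpha$ set to $0$ in the Bessel case. Since $\tau^{-2}\partial_j\tau^2=\partial_j+2G_j$ as operators, the part of \eqref{rel} of top weight is a nontrivial relation on $Z$ of the form
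\[
\sum_{I,\mu}\bar b_{I\mu}(a)\,\bar G^\mu e_I=0 .
\]

Next expand in powers of $(q,p)$. Let $\kappa_j^2:=-\pi^2$, $a_j$ or $-a_j/4$ for the three kernels respectively, taking $\kappa_j=i\pi$ in the first case. Over an algebraic closure of $\Bbbk$, put
\[
\xi_j:=p_j+\kappa_jq_j,\qquad \eta_j:=p_j-\kappa_jq_j,\qquad \rho_j:=\xi_j\eta_j .
\]
Then $\sigma(a_j)\bar G_j=\rho_j$ up to terms of degree at least four, while $e_I$ is homogeneous of degree $2|I|$. The terms of lowest degree give a relation on $Z$,
\begin{equation}
\sum_IP_I(\rho_1,\dots,\rho_g)\,e_I=0, \label{rel2}
\end{equation}
with polynomials $P_I$ that are not all zero.

The torus action $(\xi_j,\eta_j)\mapsto(s_j\xi_j,s_j^{-1}\eta_j)$ preserves $Z$ and the $\rho_j$. The function $e_I$ is quadratic in $(\xi_j,\eta_j)$ for each $j\in I$, and independent of the other variables. It contains a monomial that transforms nontrivially under $s_j$ for \emph{every} $j\in I$, as we now check.

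In the Airy and Bessel cases, set all $\eta_j=0$. Then $\omega_{jl}^2/(a_j-a_l)$ is a constant multiple of $q_j^2q_l^2(\kappa_j-\kappa_l)/(\kappa_j+\kappa_l)$. By Schur's Pfaffian identity, $e_I$ becomes a nonzero multiple of
\[
\prod_{j\in I}q_j^2\prod_{\substack{j,l\in I\\ j<l}}\frac{\kappa_j-\kappa_l}{\kappa_j+\kappa_l},
\]
for either parity of $|I|$. So the monomial $\prod_{j\in I}\xi_j^2$ occurs in $e_I$.

In the sine case, split $I$ into halves $I_+$ and $I_-$, and set $\eta_j=0$ on $I_+$ and $\xi_j=0$ on $I_-$. Then $\omega_{jl}$ vanishes within each half, and $e_I$ becomes a nonzero multiple of
\[
\prod_{j\in I}q_j^2\;\det\Bigl(\frac1{a_j-a_l}\Bigr)_{j\in I_+,\ l\in I_-}.
\]
This is a Cauchy determinant, so the monomial $\prod_{I_+}\xi_j^2\prod_{I_-}\eta_l^2$ occurs in $e_I$.

Now choose $I$ maximal under inclusion among the sets with $P_I\ne0$. The torus character of the monomial just found cannot occur in $e_{I'}$ unless $I'\supset I$. The corresponding component of \eqref{rel2} therefore says that $P_I(\rho_1,\dots,\rho_g)$ times this monomial vanishes on $Z$. But $Z$ is irreducible, the monomial is not identically zero on it, and $\rho_1,\dots,\rho_g$ are algebraically independent on it. This contradiction proves the claim.

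Let $\mathcal M$ be the $\cR$-module of bilinear expressions evaluated at $\tau$. We have shown that its rank is at least $2^g$. By \eqref{split} and Theorem~\ref{T1}, it is a quotient of the free module $\cB'$ of rank $2^g$. Since $\cR$ is a Noetherian domain, rank is additive in exact sequences, and the kernel of $\cB'\to\mathcal M$ is a torsion module. Being contained in a free module, this kernel is zero. The proof of Theorem~\ref{T2} is complete.

\section{Relation to superconformal symmetry\\ and to theta functions}

The identity $T^+-T^-=\theta S$ at $X=0$ is the free fermion form of the embedding used in \cite{CSS,BS}, for two Virasoro algebras of central charge one, with $S$ proportional to the supercurrent. In \cite{BS} the embedding is applied to decompose four-point conformal blocks. Here it is applied to an arbitrary number of stress tensors in the presence of the connection $\partial_z-X$. Theorem~\ref{T2} says that the decoupling of $\theta$ accounts for every bilinear equation.

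The derivation of \eqref{fact} used only \eqref{iso}, \eqref{trX}, and the facts that $\deg\sigma\le2$ and that $\sigma X$ is $O(z)$ at infinity and regular away from the $a_j$. These properties follow as in Section~2.1 whenever $\sigma X_0$ is a traceless matrix polynomial of degree at most one, and $\lambda$ has compact support avoiding the zeros of $\sigma$. Theorem~\ref{T1} therefore also holds, with $V=\frac12\tr X_0^2$, for the finite Hermite, Laguerre and Jacobi kernels \cite{TW4}, for which $\sigma=1$, $z$ and $1-z^2$.

The rank $2^g$ is the dimension of the space of second order theta functions in genus $g$, and $g$ is the genus of the generic spectral curve $y^2=\frac12\tr X(z)^2$. From this viewpoint, the case $k=2$ of \eqref{hier} is a nonautonomous counterpart of Baker's equations for hyperelliptic sigma functions \cite{B}. The freeness in Theorem~\ref{T2} parallels that of Nakayashiki's Baker--Akhiezer modules \cite{Nak}. Neither analogy was used in the proofs.

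Two matters are not settled here. The exceptional values of $\epsilon$ have not been determined for the sine and Bessel kernels. In particular, we have not excluded additional equations for the sine kernel gap probability itself, although \eqref{hier} holds for it. Also, independence in Theorem~\ref{T2} is meant in the linear sense, over $\cR$. Nothing is asserted about deducing higher equations from lower ones by nonlinear elimination.

\end{document}
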